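\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Oc}{{\mathcal O}}
\newcommand{\Hc}{{\mathcal H}}
\DeclareMathOperator{\Aut}{Aut}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\begin{document}
\title[Automorphism Groups Without One-Parameter Subgroups]{Large Automorphism
Groups Of Complex Surfaces Without One-Parameter Subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We construct a Stein surface whose automorphism group is totally disconnected
but not discrete. We also construct a complex surface without holomorphic
vector fields whose automorphism group is infinitely transitive on the
complement of a curve.
\end{abstract}
\maketitle

\section{Introduction}
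Let $X$ be a connected complex manifold and give $\Aut(X)$ the compact-open
topology. Bochner and Montgomery \cite{BM} showed that $\Aut(X)$ is a Lie group
as soon as it is locally compact. In the other direction, all compact Lie
groups (Bedford and Dadok \cite{BD}, Saerens and Zame \cite{SZ}) and all
connected Lie groups (Winkelmann \cite{W}) occur as automorphism groups of
Stein manifolds.

Much less is known without local compactness. The standard examples are $\C^n$
(\cite{RR}, \cite{AL}), manifolds with the density property \cite{V}, and Stein
homogeneous spaces of complex Lie groups \cite{HI}. Each of them owes its large
group to a large supply of complete holomorphic vector fields. This raises two
questions, to which the answer is yes in the locally compact case. If $\Aut(X)$
is not discrete, must it contain a non-trivial one-parameter subgroup? If
$\Aut(X)$ has an open orbit, must $X$ carry a non-zero holomorphic vector field?
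For related questions on algebraic varieties see \cite{FK} and \cite{A}.

We answer both questions in the negative. The examples are surfaces, which is
optimal, since the automorphism group of a Riemann surface is a Lie group. The
first answer comes from a realization theorem. Let $\Delta$ be the unit disc,
and give $\Oc(\Delta)$ the topology of locally uniform convergence.

\begin{definition}
An additive subgroup $G\subset\Oc(\Delta)$ is \emph{integral} if
\begin{enumerate}
\item all its elements vanish at $0$,
\item its image $G_k$ in $\C[x]/(x^k)$ is discrete for every $k$, and
\item it contains every $f\in\Oc(\Delta)$ whose class modulo $x^k$ lies in
$G_k$ for all $k$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm1}
For every integral group $G$ there is a Stein surface $X$ such that $\Aut(X)$
is isomorphic to $G$ as a topological group.
\end{theorem}

Applied to power series with Gaussian integer coefficients, this gives:

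\begin{corollary}\label{cor}
There is a Stein surface $X$ with a holomorphic submersion $X\to\Delta$ such
that $\Aut(X)$ is totally disconnected, is not discrete, and acts transitively
on every fibre over $\Delta\setminus\{0\}$. In particular $X$ has no non-zero
complete holomorphic vector field, and $\Aut(X)$ is not a Lie group modelled on
any locally convex space.
\end{corollary}

\begin{theorem}\label{thm2}
There are a complex surface $Y$ and a closed smooth curve $E\subset Y$ with
$Y\setminus E\simeq\C^2\setminus\{0\}$ such that
\begin{enumerate}
\item $\Aut(Y)$ acts $m$-transitively on $Y\setminus E$ for every $m$,
\item every holomorphic vector field on $Y$ is zero,
\item $\Aut(Y)$ is totally disconnected.
\end{enumerate}
\end{theorem}

Both constructions rest on one observation. A group of holomorphic maps can have
discrete sets of jets at one point and still act transitively elsewhere. We
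record such jets by gluing in one curve for each of them. A flow cannot permute
these curves, so it has to be trivial. To remove unwanted discrete symmetries we
put the recorded data in general position. Generic boundaries serve the same
purpose in \cite{BD}, \cite{SZ} and \cite{W}.

Two difficulties arise. First, jets of every order must be recorded. If all of
them are attached at one point, as they are on $Y$, then no vector field
survives, and the surface cannot be Stein. For Theorem~\ref{thm1} we therefore
attach the jets of order $k$ at a point which tends to infinity with $k$. An
automorphism which is affine on the fibres of a fibration still sees all of
these conditions at once. Second, an open orbit requires motion in two
directions, and integer coefficients are then too restrictive, because an entire
function with integer coefficients is a polynomial. For Theorem~\ref{thm2} we
use Hurwitz series instead.

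The gluing is an infinite version of the description of Danielewski surfaces by
Fieseler \cite{F} and Dubouloz \cite{D}. The closest earlier phenomenon known to
us is local: Kim and Zaitsev \cite{KZ} found germs of smooth $CR$-manifolds
whose stability groups are not Lie groups.

\subsection{Homogeneous manifolds}
The surface $Y$ is not homogeneous, since $E$ is invariant. We do not know
whether $\Aut(X)$ can be transitive on all of $X$ when $X$ has no complete
holomorphic vector field. Nor do we know whether a Stein manifold without such
fields can have an open orbit.

\section{Gluing along jets}
Let $B$ be $\Delta$ or $\C$, and $B^*=B\setminus\{0\}$. A \emph{jet of length}
$k\ge0$ is a pair $\sigma=(k,p)$, where $p$ is a polynomial of degree less than
$k$ (with $p=0$ if $k=0$). For a power series $q$ we write $[q]_k$ for the jet
of length $k$ obtained by truncating $q$.

To $\sigma=(k,p)$ we attach a copy $U_\sigma$ of $B\times\C$ with coordinates
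$(x,y_\sigma)$, and the line $L_\sigma=\{x=0\}\subset U_\sigma$. We identify
$U_\sigma\setminus L_\sigma$ with $B^*\times\C$ through
\begin{equation}\label{chart}
y=p(x)+x^ky_\sigma .
\end{equation}
For a countable set $S\neq\emptyset$ of jets, let $X(S)$ be the union of the
$U_\sigma$, $\sigma\in S$, glued along $B^*\times\C$. It is a connected, second
countable complex surface, possibly not Hausdorff. The functions $x$ and $y$ are
holomorphic on $X(S)$. The first is a submersion, and the components of its zero
fibre are the lines $L_\sigma$.

We say that $\tau=(l,q)$ \emph{extends} $\sigma=(k,p)$ if $l>k$ and
$[q]_k=\sigma$. In this case $\eta(\sigma,\tau)$ denotes the point of $L_\sigma$
at which $y_\sigma$ equals the coefficient of $x^k$ in $q$.

\begin{lemma}\label{sep}
If two distinct points of $X(S)$ have no disjoint neighbourhoods, then one of
them is $\eta(\sigma,\tau)$ for some $\sigma,\tau\in S$ with $\tau$ extending
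$\sigma$.
\end{lemma}
\begin{proof}
The points have the same value of $x$ and lie in no common chart. Hence they lie
on distinct lines $L_\sigma$ and $L_\tau$, say $\sigma=(k,p)$ and $\tau=(l,q)$
with $k\le l$. Some sequence in $B^*\times\C$ converges to both. Along it
$x\to0$, both $y_\sigma$ and $y_\tau$ converge, and
\[
y_\sigma=x^{-k}(q(x)-p(x))+x^{l-k}y_\tau .
\]
Thus $x^k$ divides $q-p$. As $\sigma\ne\tau$, we get $l>k$, and $y_\sigma$ tends
to the coefficient of $x^k$ in $q$.
\end{proof}

\section{The Stein property}
In this section and the next, $B=\Delta$ and $G$ is an integral group. Each
$G_k$ is countable. Hence the Taylor coefficients of the elements of $G$
generate a countable field $F\subset\C$. Choose real numbers
$0<c_1<c_2<\cdots$ which tend to infinity and are algebraically independent over
$F$. Put
\[
p_k(x)=c_k+c_k^2x,\qquad S_k=\{[p_k+g]_k:g\in G\},
\]
and let $X=X(S_1\cup S_2\cup\cdots)$. All jets in $S_k$ have length $k$ and
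constant term $c_k$. So none of our jets extends another, and $X$ is Hausdorff
by Lemma~\ref{sep}.

For $j\ge0$ let $T_j$ be the set of truncations to length $j$ of the jets in
$\bigcup_{k>j}S_k$, and put
\[
X_j=X(S_1\cup\dots\cup S_j\cup T_j).
\]
These surfaces are Hausdorff for the same reason. The next proof is the usual
presentation of an affine modification as a hypersurface (compare \cite{KaZ}).

\begin{lemma}\label{stage}
Every $X_j$ is Stein.
\end{lemma}
\begin{proof}
We have $X_0=\Delta\times\C$. Assume that $X_j$ is Stein, and let
$H=\bigcup_{\sigma\in T_j}L_\sigma$, a closed smooth curve in $X_j$. Each
$\tau\in S_{j+1}\cup T_{j+1}$ extends exactly one $\sigma\in T_j$, and is
determined by the point $\eta(\sigma,\tau)\in H$. These points form a closed
discrete subset $A$ of $H$. For $j=0$ this holds because $c_k\to\infty$. For
$j\ge1$ the constant term of $\sigma$ determines $k$, so all extensions of
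$\sigma$ lie in a single coset of the discrete group $G_{j+1}$.

By the Weierstrass theorem and Cartan's theorem B there is $\phi\in\Oc(X_j)$
whose restriction to $H$ vanishes exactly on $A$, with simple zeros. Let
$\mathcal L$ be the line bundle of the divisor $H$ and $s$ its canonical section.
The total space of $\mathcal L^*$ is Stein. Its closed analytic subset
\[
Z=\{v\in\mathcal L^*: v(s)=\phi\}
\]
is therefore Stein too. We claim that $Z\simeq X_{j+1}$.

Over $X_j\setminus H$ the projection of $Z$ is biholomorphic, and
$X_j\setminus H$ is an open subset of $X_{j+1}$. Over $U_\sigma$, with
$\sigma\in T_j$, we trivialize $\mathcal L$ so that $s=x$. Then $Z$ is given by
\[
xv=\phi_0(y_\sigma)+x\phi_1(x,y_\sigma),
\]
where $\phi_0$ is the restriction of $\phi$ to $L_\sigma$. This hypersurface is
smooth, and it meets $\{x=0\}$ in one line over each zero
$\eta=\eta(\sigma,\tau)$ of $\phi_0$. On $U_\tau$ we have
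$y_\sigma=\eta+xy_\tau$. Hence $v=\phi/x$ is holomorphic on $U_\tau$, and on
$L_\tau$ it equals $\phi_0'(\eta)y_\tau+\phi_1(0,\eta)$, with
$\phi_0'(\eta)\neq0$. We obtain a holomorphic bijection $X_{j+1}\to Z$ between
manifolds, which proves the claim.
\end{proof}

\begin{proposition}\label{stein}
The surface $X$ is Stein.
\end{proposition}
\begin{proof}
For $j\ge1$ let $\Omega_j=\{|y|<c_{j+1}\}\subset X$. The lines $L_\sigma$
meeting $\Omega_j$ are those with $\sigma\in S_1\cup\dots\cup S_j$. The same is
true for the subset $\{|y|<c_{j+1}\}$ of $X_j$. So these two open sets are
biholomorphic, and $\Omega_j$ is Stein by Lemma~\ref{stage}. Moreover $\Omega_j$
is Runge in $\Omega_{j+1}$, being a sublevel set of the modulus of a holomorphic
function. By a theorem of Stein \cite{St}, an increasing union of Stein open
sets, each Runge in the next, is Stein.
\end{proof}

\section{Rigidity}
\begin{lemma}\label{generic}
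Let $P\in\C[t]$ have degree at most $2$. If $P(c_k)\in F$ for four values of
$k$, then $P$ is constant.
\end{lemma}
\begin{proof}
Call these four numbers $t_1,\dots,t_4$ and let $e_i=P(t_i)\in F$. The third
divided difference of $P$ vanishes:
\[
\sum_{i=1}^4\frac{e_i}{\prod_{l\ne i}(t_i-t_l)}=0 .
\]
By algebraic independence, this identity remains true when the $t_i$ are
indeterminates. Multiplying by $t_1-t_2$ and setting $t_1=t_2$ gives $e_1=e_2$.
By symmetry all the $e_i$ agree, so $P$ is constant.
\end{proof}

\begin{proposition}\label{rigid}
For $f\in G$, the map $(x,y)\mapsto(x,y+f(x))$ of $\Delta^*\times\C$ extends to
an automorphism $\Phi_f$ of $X$. Every automorphism of $X$ is of this form.
\end{proposition}
\begin{proof}
Let $f\in G$ and $\sigma=(k,p)\in S_k$. Then $\tau=(k,q)=[p+f]_k$ belongs to
$S_k$. In the charts $U_\sigma$ and $U_\tau$ the map reads
\begin{equation}\label{lift}
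y_\tau=y_\sigma+x^{-k}(p+f-q),
\end{equation}
which is biholomorphic. This proves the first assertion.

Now let $\Phi\in\Aut(X)$. Every component of a fibre of $x$ is a copy of $\C$,
so the bounded function $x\circ\Phi$ is constant on it. Thus
$x\circ\Phi=\alpha(x)$ on $\Delta^*\times\C$, with $\alpha$ bounded and
holomorphic. The function $\alpha$ extends to $0$, and the identity extends to
$X$ by continuity. The same applies to $\Phi^{-1}$, so $\alpha\in\Aut(\Delta)$.
Only the fibre over $0$ is disconnected. Hence $\alpha(x)=\lambda x$ with
$|\lambda|=1$, and on $\Delta^*\times\C$
\[
\Phi(x,y)=(\lambda x,\;a(x)y+f(x)),\qquad a,f\in\Oc(\Delta^*).
\]

Restrict the holomorphic function $y\circ\Phi$ to the disc $\{y_\sigma=0\}$ in
$U_\sigma$. We find that $ap+f$ is holomorphic at $0$ for every one of our jets
$\sigma=(k,p)$. Two jets with different constant terms show that $a$ and $f$ are
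holomorphic at $0$. Arguing with $\Phi^{-1}$ gives $a(0)\ne0$.

The map $\Phi$ sends $L_\sigma$ biholomorphically onto some $L_\tau$, say
$\tau=(l,q)$. Near $L_\sigma$ we have
\[
y_\tau\circ\Phi=
\frac{a(x)x^k}{(\lambda x)^l}\,y_\sigma+
\frac{a(x)p(x)+f(x)-q(\lambda x)}{(\lambda x)^l}.
\]
This function is holomorphic and is not constant on $L_\sigma$. Hence $l=k$, and
the second numerator is divisible by $x^k$. Taking $\sigma=[p_k]_k$, we obtain
for each $k$ an element $g_k\in G$ with
\begin{equation}\label{cong}
a(x)p_k(x)+f(x)\equiv p_k(\lambda x)+g_k(\lambda x)\pmod{x^k}.
\end{equation}

Write $a=\sum a_jx^j$ and $f=\sum f_jx^j$, and compare coefficients in
\eqref{cong}. The constant terms give $a_0c_k+f_0=c_k$ for all $k$, so $a_0=1$
and $f_0=0$. The linear terms give
\[
\lambda^{-1}\bigl((1-\lambda)c_k^2+a_1c_k+f_1\bigr)\in F\qquad(k\ge2).
\]
By Lemma~\ref{generic}, $\lambda=1$ and $a_1=0$. For $j\ge2$ the coefficients of
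$x^j$ give
\[
a_{j-1}c_k^2+a_jc_k+f_j\in F\qquad(k>j),
\]
so $a_j=0$ by the same lemma. Therefore $a=1$. Now \eqref{cong} says that
$f\equiv g_k$ modulo $x^k$ for all $k$. Since $G$ is integral, $f\in G$.
\end{proof}

\section{Hurwitz series}
From now on $B=\C$. A \emph{Hurwitz series} is a formal series
$\sum n_jx^j/j!$ with all $n_j\in\Z[i]$ (see \cite{Hu}). By the chain rule,
Hurwitz series without constant term are closed under composition. If moreover
$n_1=1$, the compositional inverse is a Hurwitz series as well, since its
derivatives at $0$ are integer polynomials in the $n_j$. Let $\Hc$ be the
additive group of Hurwitz series with $n_0=n_1=0$.

Let $S$ consist of the jet of length $0$ and of all $[p]_k$ with $p\in\Hc$ and
$k\ge2$. We define $Y$ by removing from $X(S)$ all points $\eta(\sigma,\tau)$
with $\sigma,\tau\in S$. From the chart of length $0$, which is $\C^2$, this
removes the origin. From a chart $U_\sigma$ of length $k\geq2$ it removes the
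points of $L_\sigma$ with $y_\sigma\in\frac1{k!}\Z[i]$. Denote what remains of
$L_\sigma$ by $L_\sigma'$.

By Lemma~\ref{sep}, $Y$ is Hausdorff. The map $\pi=(x,y):Y\to\C^2$ is
biholomorphic over $\C^2\setminus\{0\}$. The fibre $E=\pi^{-1}(0)$ is a smooth
curve whose components are the $L'_\sigma$ of length at least $2$.

\begin{proposition}\label{shear}
If $g\in\Hc$ is an entire function, then the shears $(x,y+g(x))$ and
$(x+g(y),y)$ of $\C^2\setminus\{0\}$ extend to automorphisms of $Y$.
\end{proposition}
\begin{proof}
The inverse of such a shear is one of the same kind. So it suffices to extend
each shear to a holomorphic map $Y\to Y$. Fix $\sigma=(k,p)\in S$ with $k\ge2$.
Note that the polynomial $p$ belongs to $\Hc$.

For the first shear we use formula \eqref{lift}, with $g$ in place of $f$. It
maps $L_\sigma$ to $L_\tau$ by a translation in $\frac1{k!}\Z[i]$, hence maps
$L'_\sigma$ to $L'_\tau$.

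Let $\Psi$ be the second shear. Put $\xi(x)=x+g(p(x))$ and $q=p\circ\xi^{-1}$.
Then $q$ is a convergent series in $\Hc$, so $\tau=[q]_k\in S$. Below, $O(x^j)$
denotes a function which is holomorphic near $L_\sigma$ and divisible by $x^j$.
Since $g'(0)=0$ and $p(0)=0$, the function $x'=x\circ\Psi$ satisfies
\[
x'=x+g(p(x)+x^ky_\sigma)=\xi(x)+O(x^{k+1})=x+O(x^2).
\]
As $q\circ\xi=p$, it follows that $y-q(x')=x^ky_\sigma+O(x^{k+1})$. Dividing by
$x'^k$ we get
\[
y_\tau\circ\Psi=y_\sigma+\frac{q^{(k)}(0)}{k!}+O(x).
\]
So $\Psi$ extends holomorphically across $L_\sigma$, and again it maps
$L'_\sigma$ to $L'_\tau$.
\end{proof}

\section{Transitivity}
\begin{lemma}\label{interp}
Let $x_1,\dots,x_m\in\C$ be distinct and non-zero, and let $w\in\C^m$. There is
an entire function $g\in\Hc$ with $g(x_\nu)=w_\nu$ for $\nu=1,\dots,m$.
\end{lemma}
\begin{proof}
Let $v_j=(x_1^j,\dots,x_m^j)$. The vectors $v_N,\dots,v_{N+m-1}$ are the columns
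of $D^NM$, where $D$ is the diagonal matrix with entries $x_\nu$ and $M$ is
their Vandermonde matrix. So they form a basis of $\C^m$, and both $D^NM$ and
its inverse have norm at most $C^N$ for $N\ge2$. Here and below $C$ denotes
constants independent of $N$.

Put $r_2=w$. For $N=2,\,2+m,\,2+2m,\dots$ write
\[
r_N=\sum_{j=N}^{N+m-1}t_j\frac{v_j}{j!},
\]
choose $n_j\in\Z[i]$ with $|n_j-t_j|\le1$, and put
\[
r_{N+m}=\sum_{j=N}^{N+m-1}(t_j-n_j)\frac{v_j}{j!} .
\]
Then $\|r_{N+m}\|\le C^N/N!$. Consequently the coefficients of the next step
satisfy
\[
|t_j|\le C^N\,\frac{(N+2m)!}{N!}\qquad(N+m\le j<N+2m).
\]
Thus $n_j$ grows at most exponentially, and $g=\sum_{j\ge2}n_jx^j/j!$ is entire.
Since $r_N\to0$, we have $\sum n_jv_j/j!=w$.
\end{proof}

The rest is the familiar argument with shears (compare \cite{RR}).

\begin{proposition}\label{trans}
The group generated by the shears of Proposition~\ref{shear} acts
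$m$-transitively on $\C^2\setminus\{0\}$ for every $m$.
\end{proposition}
\begin{proof}
Take $m$ distinct points $(x_\nu,y_\nu)\neq0$. A shear $(x,y+g(x))$ fixes those
with $x_\nu=0$, and their second coordinates are distinct and non-zero. By
Lemma~\ref{interp}, we may prescribe $g$ freely at the non-zero values among the
$x_\nu$. A generic choice makes all second coordinates distinct and non-zero. By
the lemma again, a shear $(x+g(y),y)$ now moves the first coordinates to
$1,\dots,m$. A third shear moves the points to $(1,0),\dots,(m,0)$.
\end{proof}

\section{Invariant curves}
For $s,t\in\C$ let $p_{s,t}(x)=sx^2+tx^3$. If $s$ and $t$ are integers, then
$p_{s,t}\in\Hc$, so $(k,p_{s,t})\in S$ for all $k\ge4$.

\begin{proposition}\label{fields}
Every holomorphic vector field on $Y$ is zero.
\end{proposition}
\begin{proof}
By the Hartogs theorem, the restriction of such a field $V$ to
$\C^2\setminus\{0\}$ has the form $a\,\partial_x+b\,\partial_y$ with $a,b$
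entire. Let $p=p_{s,t}$ with $s,t\in\Z$, and $\sigma=(k,p)$ with $k\ge4$. The
function $V(y_\sigma)$ is holomorphic on $U_\sigma$ outside a discrete set,
hence on all of $U_\sigma$. By \eqref{chart}, its restriction to
$\{y_\sigma=0\}$ is $x^{-k}\bigl(b(x,p(x))-p'(x)a(x,p(x))\bigr)$. Since $k$ is
arbitrary,
\begin{equation}\label{tangent}
b(x,p(x))=p'(x)\,a(x,p(x)).
\end{equation}
The Taylor coefficients in $x$ of both sides are polynomials in $s$ and $t$. So
\eqref{tangent} holds for all $s,t\in\C$. For fixed $x\ne0$ the pair
$(p_{s,t}(x),p_{s,t}'(x))$ takes every value in $\C^2$. Hence $a=b=0$.
\end{proof}

\begin{proposition}\label{faithful}
Every automorphism of $Y$ preserves $E$. If it preserves each component of $E$,
it is the identity.
\end{proposition}
\begin{proof}
Let $\Phi\in\Aut(Y)$. By the Hartogs theorem and continuity there is an entire
map $\varphi=(\varphi_1,\varphi_2)$ with $\pi\circ\Phi=\varphi\circ\pi$. The
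same holds for $\Phi^{-1}$, so $\varphi\in\Aut(\C^2)$. Only the fibre of $\pi$
over $0$ has more than one point. Thus $\varphi(0)=0$ and $\Phi(E)=E$.

Assume that $\Phi$ preserves each $L'_\sigma$. Let $p=p_{s,t}$ with $s,t\in\Z$,
let $\sigma=(k,p)$ with $k\ge4$, and pick $\eta\notin\frac1{k!}\Z[i]$. As
$x\to0$ on the curve $y=p(x)+\eta x^k$, the function
\[
y_\sigma\circ\Phi=\frac{\varphi_2-p(\varphi_1)}{\varphi_1^k}
\]
stays bounded, while $\varphi_1=O(x)$. So $\varphi_2-p(\varphi_1)=O(x^k)$ on
this curve, and therefore also on the curve $y=p(x)$. Since $k$ is arbitrary,
\[
\varphi_2(x,p(x))=p\bigl(\varphi_1(x,p(x))\bigr).
\]
As in the previous proof, this identity extends to all $s,t\in\C$.

Fix $(x,y)$ with $x\neq0$, and choose $p=p_{s,t}$ with $p(x)=y$. Apply the
identity to $p(u)$ and to $p(u)+u^2(u-x)$, and subtract. This gives
$\varphi_1^2(\varphi_1-x)=0$ at $(x,y)$. As $\varphi_1$ is not identically zero,
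$\varphi_1=x$. The identity then yields $\varphi_2=y$.
\end{proof}

\section{Proofs of the main results}
\begin{proof}[Proof of Theorem~\ref{thm1}]
By Propositions~\ref{stein} and~\ref{rigid}, $X$ is Stein and $f\mapsto\Phi_f$
is a group isomorphism from $G$ onto $\Aut(X)$. Both groups are metrizable, so
it remains to compare the sequences which tend to the identity.

Let $f_n\to0$ in $G$ and fix $\sigma\in S_k$. As $G_k$ is discrete, $x^k$
divides $f_n$ for large $n$. Then $\Phi_{f_n}$ preserves $U_\sigma$ and acts on
it by adding $x^{-k}f_n$ to $y_\sigma$. This function tends to $0$ locally
uniformly on $\Delta$. Hence $\Phi_{f_n}$ tends to the identity. Conversely, if
$\Phi_{f_n}$ tends to the identity, then $f_n(x)=y\circ\Phi_{f_n}-y$ tends to
$0$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Let $G$ be the group of all $\sum_{j\ge1}n_jx^j\in\Oc(\Delta)$ with
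$n_j\in\Z[i]$. It is integral; let $X$ be the surface constructed from it. The
coefficients are continuous, take values in a discrete set and separate points,
so $G$ is totally disconnected. It is not discrete, because $x^j\to0$.

Given $x_0\in\Delta^*$ and $w\in\C$, choose $n_1,n_2,\ldots\in\Z[i]$
successively so that $|w-\sum_{j\le N}n_jx_0^j|\le|x_0|^N$ for all $N\ge1$. Then
$|n_j|\le1+|x_0|^{-1}$ for $j\ge2$. So $f=\sum n_jx^j$ lies in $G$, and
$f(x_0)=w$. Thus $\Aut(X)$ is transitive on the fibre over $x_0$.

Finally, a totally disconnected group contains no non-constant path. It has no
non-trivial one-parameter subgroup, and if it is locally path connected, then it
is discrete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Assertion (1) follows from Propositions~\ref{shear} and~\ref{trans}, and (2) is
Proposition~\ref{fields}. By Proposition~\ref{faithful}, $\Aut(Y)$ acts on $E$.
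Its identity component preserves each component of $E$, and so is trivial by the
same proposition. This proves (3).
\end{proof}

\end{document}
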